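# Magnetic avalanches in slowly driven granular ferromagnets: Exact statistics from thermal screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the avalanche statistics of a three-dimensional granular ferromagnet whose grains interact only through the heat they release. The field is ramped quasi-statically, and the dissipation rate $\gamma$ and the heat release $Q$ tend to zero with $Q\ln^2(1/\gamma)$ fixed. The behavior then depends on one number, $R\approx0.2313\,\rho Q\ln^2(1/\gamma)$, where $\rho$ is the density of coercive fields. A branching estimate that ignores the thermal history predicts an instability at $R=1$. We prove that there is none at any finite $R$, because earlier avalanches remove the lowest barriers. The avalanche sizes follow the Borel distribution with parameter $1-e^{-R}$ and mean $e^R$. At large $R$ the size exponent is $3/2$, in place of the value near $1.2$ given by the percolation scenario.

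## 1. Introduction

Disordered magnets respond to a changing field in bursts, and the statistics of these bursts are often traced to a nearby critical point [1]. In molecular magnets a burst can be sustained by heat alone: a reversing spin releases its Zeeman energy, which helps other spins over their barriers [2,3].

Chern [4] carried this mechanism over to granular ferromagnets. His simulations combine Arrhenius spin flips with damped heat diffusion. They show a power-law distribution of event sizes, with exponent about $1.2$, at one particular dissipation rate. He interpreted this as continuum percolation of heated spheres.

Schiulaz, Laumann, Balatsky and Spivak [5,6] simulated a related combustion model, ignited at one site of an undisturbed sample. They found a percolation transition at strong dissipation and a first-order transition at weak dissipation. They also remarked that a threshold density which stays positive at zero gives a logarithmically divergent response, and they excluded that case. Under a field ramp it cannot be excluded, since the field continually brings barriers down to zero.

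What happens then depends on the history of the sample. General stability arguments show that long-range interactions deplete the low barriers, and that this depletion forces large avalanches [7]. Transient interactions have also been studied in mean-field depinning [8]. These works do not give the avalanche distribution for thermally coupled grains.

In this paper we derive that distribution, with proof, for Chern's dynamics on the cubic lattice in a weak-dissipation limit. We also obtain the depleted barrier density and a bound on the largest avalanche of the whole ramp. In this limit there is no critical dissipation rate. The system moves steadily closer to criticality as $R$ grows, without crossing it.

## 2. Model of magnetic grains

The sample is a periodic cubic lattice of side $N$. Each site independently holds a grain with probability $p<1$. We take a grain to be a single Ising spin, whereas Ref. [4] uses small clusters of spins.

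The coercive fields $h_x$ are independent, and we set $h_x=\infty$ on empty sites. The probability that $h_x$ lies in $dh$ is $\rho(h)\,dh$, where $\rho$ is bounded and continuous. The Gaussian of Ref. [4] is an example. We write

$$
n(H)=\mathbb P(h_x>H)\ge 1-p,\qquad \lambda(H)=\rho(H)/n(H).
$$

All spins initially oppose the field. Grains with $h_x\le0$ reverse at $H=0$ and release no heat. Empty sites count as unflipped.

## 3. Magnetization dynamics

We use the update rules of Ref. [4]. In each sweep an unflipped grain with *barrier* $h_x-H>0$ flips with probability $\exp[-(h_x-H)/T_x]$. The temperatures then change according to

$$
T_x\to e^{-\gamma}T_x+\kappa\sum_{y\sim x}(T_y-T_x)+Q\,\delta_x,\qquad Q=\frac{2H}{C_v}. \tag{1}
$$

Here $\delta_x=1$ if $x$ has just flipped and is zero otherwise, $0<\kappa<1/6$, and $C_v$ is the heat capacity. Heat spreads over a length of order $\ell=\gamma^{-1/2}$.

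The ramp is quasi-static. We raise $H$ from zero until it meets the coercive field of an unflipped grain, which flips. We then hold $H$ fixed until the sample has cooled, and resume. The flips made at this field form one avalanche, and their number $s$ is its size.

Let $E_{x,t}$ be independent unit exponential variables, drawn afresh for each avalanche. The Arrhenius rule says that $x$ flips in sweep $t$ when

$$
h_x\le H+T_x(t)E_{x,t}. \tag{2}
$$

Let the *record* $Y_x\ge H$ be the largest right-hand side seen so far during the ramp, and set $Y_x=\infty$ once $x$ has flipped. Given the history, the remaining coercive fields are independent and conditioned only on $h_x>Y_x$. The memory of the sample is therefore stored in the *gaps* $\Gamma_x=Y_x-H$.

## 4. Avalanche statistics

Fix $b>0$, $A\ge1$ and $H_{\max}$. Let $\gamma\to0$ with $C_v=\ln^2(1/\gamma)/b$ and $\ell\le N\le\ell^A$. Define

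$$
R(H)=\pi c_*\,\rho(H)\,Q\ln^2\frac1\gamma=2\pi c_*\,bH\rho(H),\qquad c_*=\Big(\frac{3}{2\pi e}\Big)^{3/2}. \tag{3}
$$

Numerically, $\pi c_*\approx0.2313$. Physically, $R$ is the mean number of grains that one flip would trigger in a sample with no thermal history. The Borel distribution [9] is

$$
B_\sigma(s)=\frac{(\sigma s)^{s-1}e^{-\sigma s}}{s!},\qquad s\ge1 .
$$

For $\sigma<1$ it has mean $1/(1-\sigma)$ and an exponential tail.

**Theorem.** *The following hold on $0\le H\le H_{\max}$, however large $R$ is.*

*(i) There is a constant $C$ such that, with probability tending to one, every avalanche has at most $C\ln(1/\gamma)$ flips.*

*(ii) For each $s$, the number of avalanches of size $s$ in a field interval $[H_1,H_2]$, divided by $N^3$, converges in probability to*

$$
\int_{H_1}^{H_2}\rho(H)\,e^{-R(H)}\,B_{\sigma(H)}(s)\,dH,\qquad \sigma=1-e^{-R}. \tag{4}
$$

*The total number of avalanches, divided by $N^3$, converges to $\int\rho e^{-R}dH$.*

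*(iii) Fix $H$ and $0<a<1$, and put $v=\ell^{-3a}$. The number of unflipped grains with barrier in $(v,2v]$, divided by $N^3v$, converges in probability to*

$$
\rho\,e^{-Ra^2}=\rho\exp\Big[-\frac{4\pi c_*}{9}\,\rho Q\ln^2 v\Big]. \tag{5}
$$

The mean avalanche size is thus $e^R$, and nothing singular happens at $R=1$. By Stirling's formula, the limiting distribution at large $R$ and $s$ is

$$
B_\sigma(s)\simeq\frac{s^{-3/2}}{\sqrt{2\pi}}\,e^{-s/s_c},\qquad s_c\simeq2e^{2R}. \tag{6}
$$

In the convention $s^{1-\tau}$ of Ref. [4], this is $\tau=5/2$, compared with $\tau\approx2.2$ for percolation.

The mechanism is as follows. A flip tests barriers up to about $Qr^{-3}\ln r$ at distance $r$, so the distances $r=\ell^a$ contribute $R\,d(a^2)$ to its branching ratio. Only a fraction $\phi(a)$ of the sites at that distance have a small enough gap to respond. The same pulses create the gaps, which gives $d\phi=-\phi R\,d(a^2)$, as in a random covering problem [10]. Hence $\phi=e^{-Ra^2}$, and the screened branching ratio is

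$$
\int_0^1\phi R\,d(a^2)=1-e^{-R}<1 .
$$

This argument assumes that flips occur at a steady rate everywhere. A single runaway would invalidate it, so the proof must establish the screening in every region and at every field.

## 5. Thermal screening

### Conventions

Put $L=\ln\ell$, $\epsilon=L^{-1/4}$ and $K=L^2$. Then $Q$ is of order $H/L^2$, and $\ell^\epsilon$ exceeds every power of $L$. The constants $c,C$ and the errors $o(1)$ are uniform in position, field and scale.

- A *level* is a barrier value $v$. Its radius is $r(v)=v^{-1/3}$ and its index is $a(v)=\ln r(v)/L$.
- A *window* is an interval of $H$.
- A *shell* about $y$ is a set $e^i\le|x-y|<e^{i+1}$.

We end an avalanche after $\ell^3$ sweeps without a flip. With high probability this changes nothing: the temperature has decayed by $e^{-\ell}$, while no two coercive fields are closer than $\ell^{-7A}$. We abandon the ramp if an avalanche exceeds $K$ flips. Lemma 2 will show that this is improbable.

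Test the sites one at a time in each sweep. When a record moves from $h$ to $h+dh$, the site flips with probability $\lambda(h)dh$. We call the accumulated $\int\lambda\,dh$ the *area*. Consider any class of tests whose membership is decided before the test is made. Its number of flips is a unit Poisson process evaluated at its area. This is Sellke's construction for epidemics [11], and it remains valid after conditioning on all the $E_{x,t}$.

Chernoff bounds, summed over polynomially many cases in $\ell$, give the following with probability $1-o(1)$. We assume them from now on.

**(P1)** For each class used below and each window, the number of flips differs from the area by at most $\text{area}/L+L^4$. The classes are indexed by a cube and a level, and it suffices to take levels from a geometric grid of ratio $1+1/L$.

**(P2)** A cube $B$ has at most $C|B||I|$ coercive fields in any interval $I$ with $|B||I|\ge L^3$. In any cube of side at least $\ell^\epsilon$, the fraction of sites with $h_x>H$ is $n(H)+o(1)$.

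**(P3)** All $E_{x,t}\le CL$. In any run of $m\ge\ell^\epsilon$ sweeps, the largest $E_{x,t}$ at each site exceeds $(1-\epsilon)\ln m$. It is below $(1+\epsilon)\ln m$ on all but a fraction $L^{-10}$ of any shell that reaches radius $\ell^\epsilon$.

In (P3), the failure probabilities at one site are at most $\exp(-m^\epsilon)$ and $m^{-\epsilon}$, and $m^\epsilon\ge e^{\sqrt L}$.

### Heat pulses

A flip at $y$ adds $QG_k(x-y)$ to $T_x$ after $k$ sweeps. Here $G_k=e^{-\gamma(k-1)}p_{k-1}$, and $p_k$ is the kernel of a lazy random walk. We use the Gaussian bound [12] and the local central limit theorem [13], the latter uniformly in $x$ as $k\to\infty$ and $\gamma\to0$:

$$
p_k(x)\le Ck^{-3/2}e^{-c|x|^2/k},\qquad p_k(x)=\frac{e^{-|x|^2/4\kappa k}+o(1)}{(4\pi\kappa k)^{3/2}} .
$$

With (P3), the first gives

$$
QG_k(x)E\le\frac CL\,(k+|x|^2)^{-3/2}e^{-c|x|/\ell}. \tag{7}
$$

Since $N\ge\ell$, periodic images preserve this bound and are negligible at the distances where we use the second formula.

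Define the *exposure* of $x$ in an avalanche, and the part due to one flip, by

$$
X_x=\max_tT_x(t)E_{x,t},\qquad W_y(x)=\max_tQG_{t-t_y}(x-y)E_{x,t}.
$$

The avalanche replaces the gap of an unflipped site by $\max(\Gamma_x,X_x)$, and $X_x\le\sum_yW_y(x)$. More generally, the length tested at $x$ in any chosen set of sweeps is at most this sum with each maximum restricted to those sweeps.

Equation (7) has three consequences.

- Each shell contributes $O(1/L)$ to $\sum_{x\ne y}W_y(x)$, and the total is $O(1)$.
- At unflipped sites $X_x\le C\ln K/L=o(1)$, so $\lambda$ may be evaluated at the applied field.
- All flips of an avalanche farther than $Lr(v)$ from $x$ together contribute at most $Cv/L^2$ to $X_x$.

**Lemma 1.** *Let $r=|x-y|\in[\ell^\epsilon,\ell/L]$ and $w(r)=2c_*Qr^{-3}\ln r$.*

*(a) $W_y(x)\le(1+o(1))w(r)$, except on a fraction $L^{-10}$ of each shell.*

*(b) If $m$ flips lie within distance $r/L$ and within $r^2/L$ sweeps of the flip $y$, then $X_x\ge(1-o(1))\,m\,w(r)$.*

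*Proof.* The maximum of $G_k(x-y)$ is $(c_*+o(1))r^{-3}$, reached near $k_0=r^2/6\kappa$. For (a), apply (P3) to the first $L^2e^{2i+2}$ sweeps in shell $i$. The logarithm of this number is $(2+o(1))\ln r$, and later sweeps are negligible by (7). For (b), all $m$ pulses are within a factor $1-o(1)$ of their maximum for $k_0\le t-t_y\le(1+1/L)k_0$. Apply (P3) to this run. ∎

Suppose $H\ge\epsilon$, $2\epsilon\le a(v)\le1$ and $1\le m\le K$. The ball on which $mw>v$ has radius between $r(v)/L$ and $Lr(v)$. Its volume is $(1+o(1))mV(v)$, where

$$
V(v)=\frac{8\pi c_*}{3}\,\frac{QL\,a(v)}{v}\le\frac{C}{Lv}.
$$

With $r=\ell^a$ and $v=\ell^{-3a}$, definition (3) gives

$$
\rho\,w(r)\,4\pi r^2dr=\rho\,V(v)\,|dv|=R\,d(a^2). \tag{8}
$$

### Stability of a screened sample

Let $u_H(v,B)$ be the fraction of sites of a cube $B$ with $\Gamma_x\le v$ at field $H$. We compare it with

$$
\bar u_H(v)=n(H)\,e^{-R(H)a(v)^2}.
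$$

The *deviation* at field $H$ is the largest $|u_H-\bar u_H|$ over levels with $\epsilon\le a(v)\le1-\epsilon$ and cubes of side at least $L^{30}r(v)$.

**Lemma 2.** *If the deviation just before an avalanche is $D$, then each of its flips $y$ satisfies*

$$
\lambda\sum_{x\ne y}W_y(x)\,\mathbf 1\{\Gamma_x<X_x\}\le1-e^{-R}+CD+o(1). \tag{9}
$$

*Proof.* Shells with radius outside $[\ell^{2\epsilon},\ell^{1-\epsilon}]$ contribute $O(\epsilon)$. In another shell, of radius $r=\ell^a$, discard the exceptional sites of Lemma 1(a) and the sites within $r/L$ of any flip. These form a fraction $O(1/L)$ of the shell, so they contribute $O(1/L)$ over all shells.

At the remaining sites, (7) gives $X_x\le CL^4r^{-3}\le v'=L^{120}r^{-3}$. Tile the shell with cubes of side $L^{30}r(v')=L^{-10}r$. On each cube $w$ is nearly constant, and the fraction of sites with $\Gamma_x\le v'$ is at most $ne^{-Ra^2}+D+o(1)$. Summing with (8) gives $\int_0^1e^{-Ra^2}R\,d(a^2)=1-e^{-R}$, plus the stated errors. ∎

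Choose $D_0>0$ so that the right side of (9) is at most some $\sigma_0<1$ whenever $D\le D_0$ and $H\le H_{\max}$. Let $H_*$ be the first field at which the deviation reaches $D_0$, or $H_{\max}$ if there is none. We consider the ramp up to and including $H_*$. Every avalanche in this range starts with $D\le D_0$.

If (9) is bounded by $\sigma$, the first $m$ flips of an avalanche generate area at most $m\sigma$. Its size therefore satisfies

$$
s\le\min\{m\ge1:\Pi(m\sigma)<m\}, \tag{10}
$$

where $\Pi$ is the Poisson process of that avalanche. The right side has distribution $B_\sigma$ [9]. There are at most $\ell^{3A}$ avalanches, so with probability $1-o(1)$ none up to $H_*$ exceeds $CL<K$ flips.

Let $\mathcal N(B,I)$ count the flips in a cube $B$ during a window $I$.

**Lemma 3.** *If $|I|=g$, $\epsilon\le a(g)\le1$, and $B$ has side at least $L^{10}r(g)$, then $\mathcal N(B,I)\le C|B|g$.*

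*Proof.* Write $r=r(g)$. Flips with barrier at most $g$ have coercive fields in an interval of length $2g$. By (P2), $B$ contains at most $C|B|g$ of them.

Any other flip has an earlier flip of its avalanche within distance $Lr$. Every flip thus lies within $KLr=L^3r$ of a flip of the same avalanche with barrier at most $g$. By (P2) again, the layer of width $Lr$ around $B$ holds at most $CKL^{-7}|B|g=o(|B|g)$ flips.

The area tested in $B$ at barriers above $g$ is due to flips in $B$ or in this layer. It is at most $\sigma_0+o(1)$ per flip, by Lemma 2. Then (P1) gives $\mathcal N\le C|B|g+(\sigma_0+o(1))\mathcal N$. ∎

We also need two rough bounds on heated volumes. By (7), the sum of $\min(W_y(x),v)$ over $|x-y|\le Lr(v)$ is at most $C\ln L/L$. For any set of flips of one avalanche and any $v\le1$, Markov's inequality gives

$$
\#\Big\{x\in B:\sum_yW_y(x)>v\Big\}\le\frac{C\ln L}{Lv}\;\#\{y:\operatorname{dist}(y,B)\le Lr(v)\}. \tag{11}
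$$

Next let $B$ have side at least $L^{10}r(v)$, and let $\Delta\ge v$. Consider the sites at which some avalanche at a field $H'\in[H-\Delta,H]$ had $X_x>v+H-H'$. Split the values of $v+H-H'$ into dyadic ranges, and apply (11) and Lemma 3 to each. The fraction of such sites in $B$ is at most

$$
\frac{C\ln L}{L}\Big(1+\ln\frac\Delta v\Big). \tag{12}
$$

Both bounds gain a factor $\epsilon$ when $H\le2\epsilon$, because $Q\propto H$.

A site with $h_x>H+v$ has $\Gamma_x\le v$ unless it has been heated in this way, and $\Delta=1$ covers all possible cases. Hence (12) and (P2) give

$$
u_H=\bar u_H+o(1)\qquad\text{if }H\le2\epsilon\ \text{ or }\ a(v)\le3\epsilon. \tag{13}
$$

### Sites heated past a given level

Let $D(a)$ be the largest deviation up to $H_*$ among levels of index at most $a$, with $D(a)=0$ for $a<\epsilon$.

**Lemma 4.** *Let $H\ge\epsilon$ and $2\epsilon\le a(v)\le a(g)\le1-\epsilon$. Let $I$ have length $g$, and let $B$ have side at least $L^{30}r(g)$. Then*

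$$
\sum_{\text{avalanches in }I}\#\{x\in B:\Gamma_x\le v<X_x\}
=V(v)\,\bar u(v)\,\mathcal N(B,I)+\big[O(D(a(v)))+o(1)\big]\frac{|B|g}{Lv}. \tag{14}
$$

*This remains true if the level varies by a factor $1+o(1)$ between avalanches.*

*Proof.* Put $r=r(v)$ and $v'=L^{120}v$. By Lemma 3, the layer of width $L^{22}r(g)$ around $B$ holds $O(L^{-8}|B|g)$ flips, so boundary effects are negligible. The flipped sites themselves are also negligible in (14), since $Lv\to0$.

*Step 1: most sites have typical surroundings.* At the start of an avalanche at field $H$, call $x$ *recently heated* if an earlier avalanche at some $H'\ge H-v'$ had $X_x>v/2+H-H'$. Call $z$ *bad* if recently heated sites fill more than a fraction $L^{-1/2}$ of a ball about $z$ with dyadic radius in $[r/L,2Lr]$.

Consider any cube of side $2L^{10}r$. By (11) and (12), the sites that are recently heated at some time in $I$ have density at most $C(\ln L)^2/L$ in it. Markov's inequality, summed over the $O(\ln L)$ radii, bounds the density of sites that are bad at some time in $I$ by $L^{-1/3}$.

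The set $\{\Gamma_x(H)\le v\}$ lies inside $\{\Gamma_x(H)\le v'\}$. It contains $\{\Gamma_x(H-v')\le v'\}$, apart from recently heated sites and sites with $h_x\in[H-v',H+v]$. The last kind have density $o(1)$ by (P2). Both comparison sets are controlled on cubes of side $L^{30}r(v')=L^{-10}r$.

Therefore, in a ball of radius between $r/L$ and $Lr$ about a site that is not bad, the density of $\{\Gamma_x\le v\}$ is

$$
\bar u(v)+O(D(a(v)))+o(1). \tag{15}
$$

*Step 2: most flips belong to isolated groups.* Classify the flips of each avalanche in the order in which they occur.

- A flip is *new* if its site is not bad and no earlier flip lies within $L^{20}r$.
- It is *attached* if it lies within distance $L^{-10}r$ and $L^{-20}r^2$ sweeps of an earlier new or attached flip.
- Otherwise it is *irregular*.

Each new flip and the flips successively attached to it form a group, of radius at most $L^{-8}r$ and duration at most $L^{-18}r^2$. The new flips of different groups are at least $L^{20}r$ apart.

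Whether a flip would be irregular is known before the test, so (P1) applies. We bound the area of these tests in two parts.

First take tests within $L^{20}r$ of an earlier flip. Heat from flips farther than $L^{22}r$ contributes at most

$$
C(L^{20}r)^3\,\frac KL\,(L^{22}r)^{-3}=O(L^{-5})
$$

per flip. A nearer irregular flip contributes at most $\sigma_0$, by Lemma 2. For a nearer new or attached flip $y$, an irregular test must have $t-t_y+|x-y|^2\ge L^{-20}r^2$. By (7), such a flip contributes at most $C\ln L/L$.

The remaining irregular tests are at bad sites with no earlier flip within $L^{20}r$. At barriers below $g$, each site is tested over a total length at most $2g$, which gives area $O(L^{-1/3}|B|g)$. At barriers above $g$, only flips at distances between $L^{20}r$ and $Lr(g)$ matter. At those distances the bound (7) varies by a bounded factor across a cube of side $2L^{10}r$. By Step 1, each flip contributes $O(L^{-1/3})$.

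Adding the two parts and using Lemma 3, the number of irregular flips in $B$ during $I$ satisfies

$$
\mathcal N_{\rm irr}\le(\sigma_0+o(1))\mathcal N_{\rm irr}+CL^{-1/3}|B|g .
$$

Thus $\mathcal N_{\rm irr}=O(L^{-1/3}|B|g)$.

*Step 3: counting.* Take a group of $m$ flips. By Lemma 1(b), $X_x>v$ on a ball of volume $(1-o(1))mV(v)$ about its new flip, after removing a concentric ball $L$ times smaller in radius. These balls are disjoint within an avalanche, and (15) applies to each. Summing over groups gives the lower bound in (14).

For the upper bound, $X_x>v$ requires that the irregular flips contribute more than $\epsilon v$, or that the groups contribute more than $(1-\epsilon)v$. By (11) and Step 2, the first possibility accounts for

$$
O\big(\epsilon^{-1}L^{-1/3}\ln L\big)\,\frac{|B|g}{Lv}=o\Big(\frac{|B|g}{Lv}\Big)
$$

sites. In the second, at most one group lies within $L^2r$ of $x$, and all the others contribute $o(v)$. By Lemma 1(a), $x$ then lies in a ball of volume $(1+o(1))mV(v)$ about that group, or among $O(mL^{-4}r^3)$ exceptional sites. Applying (15) finishes the proof. ∎

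### Self-consistency

We now show that the deviation stays small. Put $v_0=\ell^{-6\epsilon}$.

*The rate of flips.* Take a window $I$ of length $g\le v_0$ at fields $H\ge\epsilon$. Put $g_0=g/L$, assume $a(g_0)\le1-\epsilon$, and let $B$ have side at least $L^{30}r(g_0)$. Write $j=\mathcal N(B,I)/(|B|g)$ and $a=a(g)$. We split the area tested in $B$ according to the barrier $v$ at the time of the test.

A value $h$ is tested at $x$ with barrier below $g_0$ exactly when $\Gamma_x(h-g_0)<g_0$, unless $x$ flips first. By (P2), that exception has density $O(g_0)$. Integrating over $h\in I$, with end corrections of relative size $1/L$, gives the area

$$
|B|g\,\big[\rho e^{-Ra^2}+O(D(a(g_0)))+o(1)\big].
$$

The barriers $g_0<v<g$ and $v_0<v<1$ contribute $O(\epsilon\ln L)|B|g$, by (11). For $g\le v\le v_0$, the area is $\lambda$ times the integral of (14) over $v$, and (8) gives $\lambda\int V\bar u\,dv=1-e^{-Ra^2}+o(1)$.

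By (P1) and Lemma 3,

$$
j=\rho e^{-Ra^2}+j\,\big(1-e^{-Ra^2}\big)+O(D(a(g_0)))+o(1).
$$

Since $R$ is bounded, it follows that

$$
j=\rho+O(D(a(g_0)))+o(1). \tag{16}
$$

*The gaps.* Fix a field $H\ge2\epsilon$, a level $v_1$ of index $a\in[3\epsilon,1-\epsilon]$, and a cube $B$ of side at least $L^{30}r(v_1)$. Put $h=H+v_1$, and follow the set $\{x\in B:Y_x\le h\}$ as the field $H'$ rises from $h-v_0$ to $H$.

Its initial density is $n+o(1)$, by (13), and its final density is $u_H(v_1,B)$. An avalanche at $H'$ removes the sites with $\Gamma_x\le v<X_x$, where $v=h-H'$. The only other losses are flips with $h_x\in[h-v_0,h]$, which have density $o(1)$.

The final stretch $v\le L^2v_1$ removes a density $o(1)$, by (12). Cut the rest into windows of length $g=v/L$. In each of them $g_0\ge v_1$, so both (14) and (16) apply to $B$. Summing over the windows gives

$$
u_H(v_1,B)=n-\int_{v_1}^{v_0}\rho\,V(v)\,\bar u(v)\,dv+O\Big(\int_0^aD(a')\,da'\Big)+o(1).
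$$

Here we used $|dv|/(Lv)=3\,da'$. The shift from $a(v)$ to $a(g_0)$ is $o(1)$, and it costs $o(1)$ because $D$ is monotone and bounded.

By (8), the first two terms equal $ne^{-Ra^2}+o(1)$. Together with (13), this yields

$$
D(a)\le C\int_0^aD(a')\,da'+o(1). \tag{17}
$$

Gronwall's inequality gives $D(1-\epsilon)=o(1)$. The deviation therefore never reaches $D_0$. Hence $H_*=H_{\max}$, and $u_H=\bar u_H+o(1)$ throughout the ramp.

### Proof of the theorem

Part (i) now follows from the bound after Eq. (10).

For (iii), condition on the history up to $H$. The remaining coercive fields are independent, so the count has mean

$$
(1+o(1))\,N^3\lambda\int_v^{2v}u_H(v')\,dv'=N^3v\,\big[\rho e^{-Ra^2}+o(1)\big].
$$

Its variance is at most its mean, and $N^3v\to\infty$. Chebyshev's inequality gives the claim.

For (ii), take a fixed window $J$ on which $\rho$ and $R$ vary by at most a small number $\zeta$. Let it contain $M$ avalanches, of sizes $s_i$. An avalanche can start only at a site with zero gap, and such sites have density at most $ne^{-R}+o(1)$. By (P1),

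$$
M\le N^3|J|\,\big(\rho e^{-R}+C\zeta\big).
$$

Every grain flips within $o(1)$ of its coercive field, so (P2) gives

$$
\sum_is_i\ge N^3|J|\,(\rho-C\zeta).
$$

By (9) and (10), $s_i\le s_i^+$, where the $s_i^+$ are independent Borel variables with parameter $1-e^{-R}+C\zeta$. Their mean is $e^R+O(\zeta)$, so the law of large numbers gives

$$
\sum_is_i^+\le e^RM+C\zeta N^3|J|.
$$

These three inequalities force

$$
M=N^3|J|\,\big(\rho e^{-R}+O(\zeta)\big),\qquad\sum_i(s_i^+-s_i)\le C\zeta N^3|J|.
$$

The sizes are integers, so $s_i=s_i^+$ for all but $C\zeta N^3|J|$ avalanches. The histogram of the $s_i$ thus agrees with the Borel histogram to this accuracy. Summing over the windows of a partition and letting $\zeta\to0$ proves (4). ∎

## 6. Summary and discussion

We have obtained the full avalanche size distribution of a driven, thermally coupled granular magnet in three dimensions, in the limit of weak dissipation with $Q\ln^2(1/\gamma)$ fixed. The thermal history reduces the branching ratio from $R$ to $1-e^{-R}$. Only a fraction $e^{-R}$ of the grains are reversed directly by the field, and the rest are reversed by heat.

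The percolation scenario of Ref. [4] does not hold in this regime. There is no critical dissipation rate, and the limiting exponent is $3/2$. There is also no single radius for the heated spheres, since each factor of two in distance contributes only $O(1/L)$ to the branching ratio. The thermal diffusivity drops out of the result altogether.

The theorem concerns single-spin grains, a quasi-static ramp, and samples whose side is at most a power of $\ell$. The simulations of Ref. [4] use clusters, a finite ramp rate and a heat release of order one. They lie outside this limit, so our result does not contradict their data. Nor does it determine the universality class of a transition at fixed $\gamma$.

Whether screening fails when $R$ grows with $L$ remains open. Equation (6) suggests that it may fail at $R$ of order $L$, where the cutoff $s_c$ becomes a power of $\ell$. We have not proved this.
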